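\documentclass[a4paper, 10pt, reqno]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Vect}{\mathrm{Vect}}

\title{Flows on Differentiable Stacks without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

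\begin{document}
\maketitle

\begin{abstract}
This paper determines when a vector field on an arbitrary differentiable stack has a flow. Hepworth proved existence and uniqueness for compactly supported vector fields on proper stacks. We show that uniqueness needs no hypothesis, and that a flow exists if and only if each point lies on a complete integral curve that is unique up to unique isomorphism. For compactly supported vector fields, properness can be replaced by compact presentation of the diagonal, and by compact generation when the arrow space is Hausdorff. These conditions characterize the stacks that can serve as parameter spaces in the local existence theorem for differential equations. Finally, on every differentiable stack the vector fields that have a flow are equivalent to the weak actions of $\R$.
\end{abstract}

\section{Introduction}

This paper studies flows on differentiable stacks that need not be proper. Hepworth \cite{H} defined vector fields and flows on stacks. He proved that on a proper stack a flow is unique up to a uniquely determined $2$-cell, and that it exists if the vector field has compact support. Properness forces the isotropy groups to be compact and the orbit space to be Hausdorff, so it excludes a typical leaf space or quotient by a noncompact group. Yet the hypothesis cannot simply be deleted: on a circle with one point doubled, the rotation field has no flow. We will find what takes its place.

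\begin{definition*}
An \emph{integral morphism} of a vector field $X$ on $\X$ is a morphism $\Phi\colon\Y\times I\to\X$, with $I$ an open interval, together with a $2$-cell
\[t_\Phi\colon X\circ\Phi\Longrightarrow T\Phi\circ\partial/\partial t\]
lying over the identity of $\Phi$. It is an \emph{integral curve} if $\Y$ is a point. A \emph{flow} is an integral morphism $\Phi\colon\X\times\R\to\X$ together with a $2$-cell $e_\Phi$ from its value at time $0$ to $\Id_\X$.
\end{definition*}

Represent $\X$ by a Lie groupoid. Properness says that the arrows between the points of a compact set form a compact space. We ask only that they be products of arrows from a compact family, and then say that the diagonal of $\X$ is \emph{compactly generated}. It is \emph{compactly presented} if, in addition, the relations in any compact family of arrows follow from a compact family of relations. Definition~\ref{DiagonalDef} makes this precise. Proper stacks have both properties. For the classifying stack of a discrete group they are finite generation and finite presentation.

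\begin{theorem*}
Let $X$ be a vector field on any differentiable stack $\X$.
\begin{enumerate}
\item Any two flows $\Phi,\Psi$ of $X$ are related by a unique $2$-cell compatible with $t_\Phi$, $t_\Psi$, $e_\Phi$ and $e_\Psi$.
\item $X$ has a flow if and only if evaluation at $0$ is an equivalence from the groupoid of integral curves $\R\to\X$ to the groupoid of points of $\X$.
\item $X$ has a flow if it is supported in a compact closed set over which the diagonal is compactly presented. If the arrow space is Hausdorff, compact generation suffices.
\end{enumerate}
\end{theorem*}

These statements are proved in Theorems~\ref{FlowTheorem} and~\ref{ExistenceTheorem}. Part 2 involves only individual curves; smooth dependence on the initial point is a consequence. The manifolds in \cite{H} are Hausdorff, so in that setting part 3 needs only compact generation. We also allow non-Hausdorff arrow spaces, because they occur for foliations.

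Are these finiteness conditions the right ones? Neither can be omitted (Examples~\ref{ExampleOne} and~\ref{ExampleTwo}), and Theorem~\ref{SharpTheorem} shows that they are exactly what local existence requires.

\begin{theorem*}
The diagonal of a differentiable stack $\Y$ is compactly presented if and only if, for every vector field on every differentiable stack $\X$, every morphism $\Y\to\X$ extends to an integral morphism on a neighbourhood of $\Y\times\{0\}$ in $\Y\times\R$. Among stacks with Hausdorff arrow spaces, the same statement characterizes compact generation.
\end{theorem*}

This is the sense in which the conditions are optimal. They are not necessary for the vector fields on one given stack to have flows (Proposition~\ref{QuotientProp}). For a given vector field, the necessary and sufficient condition is part 2 above.

Our last result, Theorem~\ref{ActionTheorem}, identifies the vector fields that have a flow with the weak actions of $\R$. For compact proper stacks this was announced in \cite[\S1]{H}.

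The closest work since \cite{H} concerns multiplicative vector fields on Lie groupoids \cite{MX}. Their Lie $2$-algebra was studied in \cite{BL,OW}. Crainic, Mestre and Struchiner \cite[Lemma 4.4]{CMS} show that the arrows on which the flow exists for a given time form an open subgroupoid, and they treat the proper case. Lau and M\u{a}rcu\c{t} \cite[\S5]{LM} deduce completeness on arrows from completeness on objects for Hausdorff source-connected groupoids. The subgroupoid observation is also the starting point of our Lemma~\ref{WordLemma}. Compact generation is due to Haefliger \cite{Hae}, and Raimbaud \cite{R} extended it to Lie groupoids and proved its Morita invariance. For a compact stack our generation condition is theirs. Haefliger also has a notion of compact presentation for pseudogroups (see \cite[\S6]{M}); we do not claim that it agrees with ours.

Here is the plan. In \S\ref{LocalSection} we describe integral morphisms locally. In \S\ref{FlowSection} we prove uniqueness and the exact criteria for existence. In \S\ref{DiagonalSection} we introduce the finiteness conditions and prove that they are sufficient and sharp. Weak actions are the subject of \S\ref{ActionSection}, and \S\ref{ExampleSection} gives examples. Two appendices contain the Morita invariance of the conditions and a construction of Lie groupoids by generators and relations.

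\setcounter{tocdepth}{1}
\tableofcontents

\section{Vector Fields and Integral Curves}\label{LocalSection}

This section translates the definitions of \cite{H} into differential equations on a groupoid, and then deals with the points that a vector field does not move. Numbered references to \cite{H} are to the 2008 preprint.

\subsection{Conventions.}

Manifolds are second countable. The object space $\Gamma_0$ of a Lie groupoid $\Gamma$ is Hausdorff, but the arrow space $\Gamma_1$ need not be. We write $\src,\tgt$ for the source and target, and $\Gamma(V,V')$ for the space of arrows from $V$ to $V'$. A differentiable stack is a stack $\X$ equivalent to the stack of torsors $\B\Gamma$ of such a groupoid. It has \emph{separated diagonal} if $\Gamma_1$ is Hausdorff; this is independent of $\Gamma$, and is included in properness. The orbit space is written $\bar\X$, and its compact subsets are not assumed Hausdorff. The letters $I,J$ denote open intervals.

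The tangent stack of $\B\Gamma$ is $\B T\Gamma$ \cite[Theorem 2.8]{H}. A \emph{vector field} on $\X$ is a morphism $X\colon\X\to T\X$ with a $2$-morphism $a_X\colon\pi_\X\circ X\Rightarrow\Id_\X$. Vector fields, and the $2$-morphisms between them that respect the $a_X$, form a groupoid $\Vect(\X)$.

Every vector field on $\B\Gamma$ is equivalent to one given by vector fields $X_0$ on $\Gamma_0$ and $X_1$ on $\Gamma_1$ that form a groupoid morphism $\Gamma\to T\Gamma$ \cite[Theorem 3.13]{H}. Only $\Gamma_0$ needs to be Hausdorff for this. Indeed, consider pairs consisting of a vector field $X_0$ on an open set $V\subset\Gamma_0$ and a $2$-morphism $X|V\Rightarrow X_0$ compatible with the projections to $\X$. They exist locally because $\src$ is a submersion, and they form a torsor for the sheaf of sections of the Lie algebroid. A partition of unity gives a global pair, which determines $X_1$.

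We always represent $X$ in this way. Integral curves of $X_0$ are unique. So two integral curves of $X_1$ on $I$ that are composable at one time are composable at all times, and their product is again an integral curve.

\subsection{Families of integral curves.}

Let $P$ be a possibly non-Hausdorff manifold with a vector field. A \emph{family of integral curves} is a continuous map $F\colon K\times I\to P$ such that each $F(a,-)$ is an integral curve. Its \emph{initial value} is $F(-,0)$.

\begin{lemma}\label{ODELemma}\hfill
\begin{enumerate}
\item If $K$ is compact Hausdorff, then every continuous $f\colon K\to P$ is the initial value of a family on some $K\times(-\epsilon,\epsilon)$. Any two such families agree after $\epsilon$ is reduced.
\item Let $F$ be a family with $K$ a manifold. If $F(-,t)$ is constant near $a\in K$ for one $t$, then this holds for every $t$. If $F(-,t)$ is smooth for one $t$, then $F$ is smooth.
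\end{enumerate}
\end{lemma}
\begin{proof}
Within a chart, integral curves are unique and are given by a smooth local flow $\varphi$. So two families with the same initial value agree near each point of $K\times\{0\}$, and hence for a uniform time if $K$ is compact. For existence, cover $K$ by finitely many closed sets that $f$ maps into charts. The local flows give a family on each, and these agree for a short time on the compact intersections.

For part 2, each $(a,t_1)$ has a neighbourhood $V\times J$ that $F$ maps into a chart. There $F(b,t)=\varphi_{t-t'}F(b,t')$ for all $t,t'\in J$. So the set of times at which $F(-,t)$ is constant, or smooth, near $a$ is open and closed. The same formula gives joint smoothness.
\end{proof}

\subsection{Integral morphisms.}

For a morphism $\Phi$ defined on an open substack of $\Y\times\R$, write $\dot\Phi=T\Phi\circ\partial/\partial t$. Use the same notation for $2$-morphisms.

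\begin{definition}[{\cite[4.1, 4.2]{H}}]
An \emph{integral morphism} of $X$ is such a morphism $\Phi$ into $\X$, together with a $2$-morphism $t_\Phi\colon X\circ\Phi\Rightarrow\dot\Phi$. We require that $t_\Phi$ project to the identity of $\Phi$, using $a_X$ and the canonical isomorphism $\pi_\X\circ\dot\Phi\cong\Phi$. A $2$-morphism $\Lambda\colon\Phi\Rightarrow\Psi$ is \emph{integral} if $\dot\Lambda\circ t_\Phi=t_\Psi\circ X(\Lambda)$.
\end{definition}

Integral morphisms can be translated in time and pulled back along morphisms $\Y'\to\Y$. A $2$-morphism between two morphisms $\Y'\to\Y$ induces an integral $2$-morphism between the pullbacks. The definition consists of morphisms, $2$-morphisms and equations between $2$-morphisms. So integral morphisms and integral $2$-morphisms can be glued over open covers, and they descend along an atlas of $\Y$.

Let $N$ be a manifold. A smooth map $f$ from an open subset of $N\times\R$ to $\Gamma_0$ with $\dot f=X_0\circ f$ gives an integral morphism, with $t_\Phi$ the identity. We call it \emph{strict}.

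\begin{lemma}\label{LocalLemma}\hfill
\begin{enumerate}
\item The integral $2$-morphisms between strict integral morphisms $f,f'$ are the smooth maps $g$ into $\Gamma_1$ with $\src g=f$, $\tgt g=f'$ and $\dot g=X_1\circ g$.
\item Let $\Phi\colon N\times I\to\X$ be integral, and let $\lambda$ be a $2$-morphism from $\Phi|N\times\{t_0\}$ to a map $N\to\Gamma_0$. Near any point of $N\times\{t_0\}$, $\lambda$ extends to an integral $2$-morphism from $\Phi$ to a strict integral morphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally $\Phi$ is given by a map $f$ into $\Gamma_0$. Then $t_\Phi$ is a map $v$ into $T\Gamma_1$, with source $X_0\circ f$ and target $\dot f$. The condition on $t_\Phi$ says that $v$ lies over the units $1_f$. A $2$-morphism from $(f,v)$ to $(f',v')$ is a map $g$ into $\Gamma_1$ from $f$ to $f'$. It is integral if and only if
\begin{equation}\label{IntegralEquation}
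\dot g\cdot v=v'\cdot X_1(g)
\end{equation}
in the groupoid $T\Gamma$. Strict morphisms are those for which $v$ is a unit of $T\Gamma$, so part 1 follows.

For part 2, consider the manifold of triples $(n,t,g)$ with $\src g=f(n,t)$. The vector $X_1(g)\cdot v(n,t)^{-1}$ lies in $T_g\Gamma_1$ and has source $\dot f(n,t)$. So $(0,\partial/\partial t,X_1(g)\cdot v^{-1})$ is a vector field on this manifold. Its local flow gives a solution of $\dot g=X_1(g)\cdot v^{-1}$ equal to $\lambda$ at time $t_0$. Then $f'=\tgt g$ satisfies $\dot f'=X_0\circ f'$, and \eqref{IntegralEquation} holds with $v'$ a unit.
\end{proof}

For integral curves $\gamma,\delta\colon I\to\X$, let $\cH(\gamma,\delta)$ be the sheaf on $I$ of integral $2$-morphisms $\gamma\Rightarrow\delta$. Lemma~\ref{LocalLemma}, with local existence and uniqueness for $X_1$, gives the following.

\begin{corollary}\label{StalkCorollary}
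Evaluation at $t$ is a bijection from the stalk of $\cH(\gamma,\delta)$ at $t$ to the set of isomorphisms $\gamma(t)\to\delta(t)$.
\end{corollary}

\subsection{Stationary points.}

\begin{definition}
A point $x\in\Gamma_0$ is \emph{stationary} if $X_0(x)$ is tangent to the orbit of $x$. The \emph{transverse support} of $X$ is the closure in $\bar\X$ of the set of points that are not stationary.
\end{definition}

The point $x$ is stationary exactly when some $v\in T_{1_x}\Gamma_1$ has source $X_0(x)$ and target $0$. This says that the constant curve at $x$ can be made into an integral curve, so the condition depends only on $X$ and on the image of $x$ in $\bar\X$. Wherever $X$ is equivalent to zero, all points are stationary. So the transverse support is contained in the support of \cite[3.15]{H}.

\begin{lemma}\label{GroupLemma}
Let a Lie group $G$ act on a compact manifold $M$. For every vector field on the action groupoid, $X_1$ is complete.
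\end{lemma}
\begin{proof}
Let $G'$ be a component of $G$, let $g\in G'$, and let $B$ be a compact symmetric neighbourhood of the identity. Every arrow in $M\times G'$ is a product of arrows in the compact set $M\times(B\cup\{g\})$. Multiplying integral curves, we find one $\epsilon>0$ such that all integral curves starting in $M\times G'$ exist for $|t|<\epsilon$. They remain in $M\times G'$, so they exist for all time.
\end{proof}

\begin{lemma}\label{StationaryLemma}
Let $\gamma,\delta\colon I\to\X$ be integral curves, one of which passes through a stationary point. Then $\cH(\gamma,\delta)$ is a constant sheaf.
\end{lemma}
\begin{proof}
Let $\alpha$ be an integral curve of $X_0$. Near $1_{\alpha(t_0)}$, the local flow of $X_1$ covers that of $X_0$ under both $\src$ and $\tgt$, and it preserves units. The tangent space to an orbit is $T\src(\ker T\tgt)$, computed at the unit. So for $t,t'$ near $t_0$, the local flow of $X_0$ carries the tangent space to the orbit at $\alpha(t)$ to the one at $\alpha(t')$. It also preserves $X_0$. Hence the set of times at which an integral curve of $X$ is stationary is open and closed.

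Say that $\gamma$ passes through the stationary point $x$. Then $\gamma$ is stationary at all times. By Corollary~\ref{StalkCorollary} it is locally isomorphic to constant curves, so its image in $\bar\X$ is the single point $x$. Let $c$ be the constant curve at $x$, made integral by a fixed vector $v$. Then $\gamma$ is everywhere locally isomorphic to $c$.

If $\delta$ never passes through $x$, then all stalks of $\cH(\gamma,\delta)$ are empty. Otherwise the same argument applies to $\delta$, and $\cH(\gamma,\delta)$ is locally isomorphic to $\cH(c,c)$. By \eqref{IntegralEquation}, this is the sheaf of integral curves of the multiplicative vector field $g\mapsto v\cdot X_1(g)\cdot v^{-1}$ on the isotropy Lie group of $x$. It is constant by Lemma~\ref{GroupLemma}, with $M$ a point. Finally, a locally constant sheaf on an interval is constant.
\end{proof}

\section{Integrals and Flows}\label{FlowSection}

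Integral curves in a stack always exist for a short time, and their germs are unique. They can nevertheless branch. This section shows that branching is the only obstruction to a local flow, and that a local flow rules it out. No hypothesis is placed on the stack.

\subsection{Definitions.}

\begin{definition}[Unbranched vector fields]
$X$ is \emph{unbranched} if, for any integral curves $\gamma,\delta\colon I\to\X$ and any $t_0\in I$, every isomorphism $\gamma(t_0)\to\delta(t_0)$ extends to a unique integral $2$-morphism $\gamma\Rightarrow\delta$.
\end{definition}

By Corollary~\ref{StalkCorollary}, this means that all the sheaves $\cH(\gamma,\delta)$ are locally constant. It can therefore be tested on strict curves. In terms of $\Gamma$, it says that for integral curves $\alpha,\beta\colon I\to\Gamma_0$, each arrow $\alpha(t_0)\to\beta(t_0)$ lies on exactly one integral curve $I\to\Gamma_1$.

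\begin{definition}[Local flows]
A \emph{domain} over $\Y$ is a full open substack $\D\subset\Y\times\R$ that meets each line $\{y\}\times\R$ in an interval containing $0$. A \emph{local flow} of $X$ is an integral morphism $\Phi\colon\D\to\X$ on a domain over $\X$, with a $2$-morphism $e_\Phi\colon\Phi|\X\times\{0\}\Rightarrow\Id_\X$. It is a \emph{flow} if $\D=\X\times\R$.
\end{definition}

Every open substack containing $\Y\times\{0\}$ contains a domain.

\subsection{Existence and uniqueness theorems.}

\begin{theorem}[Local flows]\label{LocalFlowTheorem}
For a vector field $X$ on a differentiable stack $\X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a local flow.
\item $X$ is unbranched.
\item Let $\Phi,\Psi\colon\D\to\X$ be integral morphisms on a domain over any differentiable stack. Then every $2$-morphism between their initial values extends to a unique integral $2$-morphism $\Phi\Rightarrow\Psi$.
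\end{enumerate}
In this case $X$ has a local flow with a largest domain $\D_X$. It consists of the pairs $(x,t)$ such that some integral curve with $\gamma(0)\cong x$ is defined at time $t$.
\end{theorem}

Condition 3 is the conclusion of \cite[Theorem 4.4]{H}, which was proved there for proper $\X$. It can fail in general \cite[Note 4.6]{H}. The theorem shows that it cannot fail for a vector field that has a flow.

\begin{theorem}[Flows]\label{FlowTheorem}
Let $X$ be a vector field on a differentiable stack $\X$.
\begin{enumerate}
\item For any two flows $\Phi,\Psi$ of $X$ there is a unique integral $2$-morphism $\Phi\Rightarrow\Psi$ equal to $e_\Psi^{-1}e_\Phi$ at time $0$.
\item $X$ has a flow if and only if evaluation at $0$ is an equivalence from the groupoid of integral curves $\R\to\X$ and integral $2$-morphisms to the groupoid $\X(\mathrm{pt})$.
\item If $X$ has compact transverse support, then $X$ has a flow if and only if it is unbranched.
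\end{enumerate}
\end{theorem}

\subsection{Proofs.}

The key step is the next lemma. It shows that existence of integral curves of $X_1$ for a uniform time implies their uniqueness as well, even when $\Gamma_1$ is not Hausdorff.

\begin{lemma}\label{TestLemma}
Let $\alpha,\beta$ be integral curves of $X_0$, and let $V,V'\subset\Gamma_0$ be subsets with $\alpha(t)\in V$ and $\beta(t)\in V'$ for $t$ near $t_0$. Suppose that the inclusion of $\Gamma(V,V')$ is the initial value of a family of integral curves
\[F\colon\Gamma(V,V')\times(-\epsilon,\epsilon)\to\Gamma_1.\]
Then $\cH(\alpha,\beta)$ is constant near $t_0$.
\end{lemma}
\begin{proof}
Choose $J\ni t_0$ of length less than $\epsilon$, with $\alpha(J)\subset V$ and $\beta(J)\subset V'$. We show that the sections over $J$ map bijectively to the stalk at each $r\in J$. Given an arrow $g\colon\alpha(r)\to\beta(r)$, the curve $u\mapsto F(g,u-r)$ is a section over $J$ with value $g$ at $r$. This proves surjectivity.

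Now let $g\colon J\to\Gamma_1$ be any section, and put
\[f(r,u)=F(g(r),u-r)\qquad(r,u\in J).\]
This is a family of integral curves with parameter $r$. Near a point $(r_0,r_0)$, both $f(r,u)$ and $g(u)$ lie in one chart. They are integral curves in $u$ and agree at $u=r$, so $f(r,u)=g(u)$ there. In particular $f(-,r_0)$ is constant near $r_0$. By Lemma~\ref{ODELemma}, $f(-,u)$ is constant near $r_0$ for every $u$. Since $r_0$ was arbitrary and $J$ is connected, $f(r,u)=f(u,u)=g(u)$ for all $r,u$. So $g$ is determined by its value at any $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LocalFlowTheorem}, $1\Rightarrow2$]
Let $\Phi$ be a local flow and let $x,y\in\Gamma_0$. Pull $\Phi$ back to the atlas and apply Lemma~\ref{LocalLemma} to $e_\Phi$. We obtain neighbourhoods $V$ of $x$ and $V'$ of $y$, and $\epsilon>0$, with the following property. On $V\times(-\epsilon,\epsilon)$ and on $V'\times(-\epsilon,\epsilon)$, the $2$-morphism $e_\Phi$ extends to an integral $2$-morphism from $\Phi$ to the local flow $\varphi$ of $X_0$.

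The two maps $\src,\tgt$ from $\Gamma(V,V')$ to $\X$ are related by a canonical $2$-morphism. Applying $\Phi$ to it gives an integral $2$-morphism on $\Gamma(V,V')\times(-\epsilon,\epsilon)$. Under the identifications just made, it goes from $\varphi_t(\src g)$ to $\varphi_t(\tgt g)$. By Lemma~\ref{LocalLemma} it is a family $F$ of integral curves of $X_1$. Naturality of $e_\Phi$ gives $F(g,0)=g$. Since $x$ and $y$ were arbitrary, Lemma~\ref{TestLemma} applies to every pair of strict curves at every time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LocalFlowTheorem}, $2\Leftrightarrow3$]
Condition 2 is the case of condition 3 over a point. Assume condition 2, and suppose first that $\D$ is a domain over a manifold $N$. The given $2$-morphism extends uniquely along each line $\{n\}\times\R$. This proves uniqueness, and defines an isomorphism $\Lambda(n,t)\colon\Phi(n,t)\to\Psi(n,t)$ at every point. We must show that $\Lambda$ is smooth.

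Fix $n_0$, and let $A$ be the set of times $t$ for which $\Lambda(-,t)$ is smooth near $n_0$. Then $0\in A$. Near any $(n_0,t_1)\in\D$ we may take $\Phi$ and $\Psi$ strict. Then $\Lambda$ becomes a map of sets $g$ into $\Gamma_1$, which is an integral curve on each line. Choose a neighbourhood $O$ of $g(n_0,t_1)$ and $\epsilon>0$ such that a local flow $\varphi$ of $X_1$ is defined on $O$ for $|t|<2\epsilon$. Reduce $\epsilon$ so that $g(n_0,t)\in O$ on $J=(t_1-\epsilon,t_1+\epsilon)$.

Suppose that $t_2\in A\cap J$. For $n$ near $n_0$ we have $g(n,t_2)\in O$, and then
\[g(n,t)=\varphi_{t-t_2}\,g(n,t_2)\qquad(t\in J),\]
because $X$ is unbranched. So $\Lambda$ is smooth near $\{n_0\}\times J$. Thus $A$ is open and closed in its line, and $\Lambda$ is smooth everywhere.

For a domain over a stack $\Y$, apply this to an atlas $N\to\Y$. The two pullbacks of the extension to $N\times_\Y N$ are integral and agree at time $0$. By uniqueness they agree, so the extension descends.
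\end{proof}

\begin{proof}[Proof of Theorem~\ref{LocalFlowTheorem}, $2\Rightarrow1$ and the largest domain]
Call an open set $V\times J\subset\Gamma_0\times\R$ with $0\in J$ a \emph{box} if it carries an integral morphism whose initial value is identified with the atlas map $V\to\X$. Let $D\subset\Gamma_0\times\R$ be the set of pairs described in the theorem. Every box lies in $D$, and we claim that the boxes cover $D$.

Let $\gamma\colon I\to\X$ be an integral curve with $\gamma(0)\cong x$. The set $A$ of $t\in I$ for which $(x,t)$ lies in a box is an open interval containing $0$. Let $t_1\in I$ be in its closure. Choose an open $O\subset\Gamma_0$ that contains a representative of $\gamma(t_1)$, and on which the flow $\varphi$ of $X_0$ exists for $|t|<\epsilon$. Choose $t_2\in A$ with $|t_2-t_1|<\epsilon$, so close to $t_1$ that $\gamma(t_2)$ is also represented in $O$. Let $V\times J$ be a box containing $(x,t_2)$, with integral morphism $\Phi$.

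By condition 2, $\Phi(x,t_2)\cong\gamma(t_2)$. Since $O\to\X$ is a submersion, we may shrink $V$ so that $\Phi|V\times\{t_2\}$ is isomorphic to a map $f\colon V\to O$. By condition 3, this isomorphism extends to one between $\Phi$ and $\varphi_{t-t_2}\circ f$ on the overlap of their time intervals. Gluing gives a box containing $(x,t_1)$. So $A=I$, as claimed.

Hence $D$ is open. It is invariant under $\Gamma$, so it defines a domain $\D_X$. By condition 3, the integral morphisms on two boxes are uniquely isomorphic on the overlap, compatibly with their initial values. So they glue to an integral morphism $D\to\X$. By condition 3 again, the canonical $2$-morphism over $\Gamma_1$ extends uniquely to an integral $2$-morphism between the two pullbacks to $\Gamma_1\times_{\Gamma_0}D$. Uniqueness gives the cocycle condition. The morphism therefore descends to a local flow on $\D_X$. The domain of any local flow lies in $\D_X$, by definition.
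\end{proof}

\begin{proof}[Proof of Theorem~\ref{FlowTheorem}]
Part 1 is the implication $1\Rightarrow3$ of Theorem~\ref{LocalFlowTheorem}.

For part 2, suppose that $X$ has a flow. Then evaluation at $0$ is essentially surjective, and it is fully faithful because $X$ is unbranched. Conversely, suppose that evaluation at $0$ is an equivalence. By translation, so is evaluation at any time. For $\gamma,\delta\colon\R\to\X$, the global sections of $\cH(\gamma,\delta)$ then map bijectively to every stalk, so this sheaf is constant. By Corollary~\ref{StalkCorollary}, every integral curve is locally isomorphic to one defined on $\R$. So $X$ is unbranched, and $\D_X=\X\times\R$.

For part 3, let $X$ be unbranched with compact transverse support. The map $\Gamma_0\to\bar\X$ is open, so some relatively compact open $O\subset\Gamma_0$ covers the transverse support. The flow of $X_0$ exists on $O$ for a uniform time $\epsilon$, and all points not represented in $O$ are stationary. So every point of $\X$ starts an integral curve on $(-\epsilon,\epsilon)$. Integral curves that are isomorphic at one time can be glued, because $X$ is unbranched. Any integral curve can therefore be prolonged by $\epsilon/2$ at a finite end, and $\D_X=\X\times\R$. The converse is part of Theorem~\ref{LocalFlowTheorem}.
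\end{proof}

\section{Compactly Presented Diagonals}\label{DiagonalSection}

We now give conditions on the stack that make every vector field unbranched. The idea is to let the generators flow, and then to check that the relations survive.

\subsection{Definitions.}

Let $C\subset\bar\X$ be closed, and let $\Gamma^C$ be the restriction of $\Gamma$ to the preimage of $C$. An \emph{alphabet} is a compact Hausdorff space $K$ with a continuous map $a\mapsto\bar a$ to $\Gamma^C_1$. Its \emph{endpoints} are the sources and targets of the arrows $\bar a$.

A \emph{word} is a nonempty sequence $a_1\cdots a_k$ whose images are composable, and its \emph{value} is $\bar a_1\cdots\bar a_k$. Words are topologized as a subspace of $\bigsqcup_kK^k$. A \emph{relation} is a pair of words with the same value. Given a set $L$ of relations, two words are \emph{$L$-equivalent} if one can be turned into the other by finitely many substitutions. Each substitution replaces a subword that is one side of a member of $L$ by the other side.

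\begin{definition}\label{DiagonalDef}
The diagonal of $\X$ is \emph{compactly generated over $C$} if (G) below holds. It is \emph{compactly presented over $C$} if (G) and (R) both hold.
\begin{itemize}
\item[(G)] For each compact $Z\subset\Gamma_0^C$ there is an alphabet $K$ such that every arrow in $\Gamma(Z,Z)$ is the value of a word in $K$.
\item[(R)] For each alphabet $K$ there are an alphabet $K'\supset K$ and a compact set $L$ of relations in $K'$ such that any two words in $K$ with the same value are $L$-equivalent.
\end{itemize}
We omit `over $C$' when $C=\bar\X$.
\end{definition}

Both conditions pass to closed subsets of $C$, and neither depends on $\Gamma$ (Proposition~\ref{MoritaProp}). Any compact set of objects can be joined, by the arrows of one alphabet, to a given open set that meets every orbit. So when $\bar\X$ is compact it is enough to test (G) on one $Z$ whose interior meets every orbit. This is compact generation in the sense of \cite{Hae,R}.

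\begin{example}[Proper stacks]\label{ProperExample}
If $\Gamma$ is proper, then $\Gamma(Z,Z)$ is itself an alphabet, so (G) holds. For (R), let $Z$ be the set of endpoints of $K$ and take $K'=K\sqcup\Gamma(Z,Z)$. Let $L$ relate each $a\in K$ to the letter $\bar a$, and each two-letter word in $\Gamma(Z,Z)$ to its product.
\end{example}

\subsection{Existence theorems.}

\begin{theorem}[Existence of flows]\label{ExistenceTheorem}
Let $X$ be a vector field on a differentiable stack $\X$, with transverse support $C$. Assume one of the following.
\begin{itemize}
\item[(a)] The diagonal is compactly presented over $C$.
\item[(b)] The diagonal is compactly generated over $C$, and integral curves of $X_1$ are unique. The latter always holds if $\X$ has separated diagonal.
\end{itemize}
Then $X$ is unbranched, and so has a local flow. If $C$ is compact, then $X$ has a flow.
\end{theorem}

By Example~\ref{ProperExample}, this contains the existence statement in the main theorem of \cite{H}.

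Say that $\phi\colon\Y\to\X$ \emph{can be integrated} along $X$ if it is isomorphic to the initial value of an integral morphism on a domain over $\Y$. If $\bar\Y$ is compact, such a domain contains some $\Y\times(-\epsilon,\epsilon)$.

\begin{theorem}[Existence of integral morphisms]\label{SharpTheorem}
Let $\Y$ be a differentiable stack.
\begin{enumerate}
\item The diagonal of $\Y$ is compactly presented if and only if every morphism from $\Y$ to a differentiable stack can be integrated along every vector field.
\item Suppose that $\Y$ has separated diagonal. Then its diagonal is compactly generated if and only if every morphism from $\Y$ to a differentiable stack with separated diagonal can be integrated along every vector field.
\end{enumerate}
\end{theorem}

\subsection{Proofs.}

\begin{lemma}\label{WordLemma}
Let $\phi\colon\Delta\to\Gamma$ be a morphism of Lie groupoids, let $X$ be a vector field on $\Gamma$, and let $C$ be a closed subset of the orbit space of $\Delta$. Assume that $\Delta^C$ satisfies (G). Assume also that it satisfies (R), or that integral curves of $X_1$ are unique. Then for every relatively compact open subset $U$ of $\Delta_0^C$ there is a family of integral curves
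\[F\colon\Delta(U,U)\times(-\epsilon,\epsilon)\to\Gamma_1\]
with initial value $\phi$, such that each $F(-,t)$ is a groupoid morphism.
\end{lemma}
\begin{proof}
Take an alphabet as in (G) for $\cl(U)$. Cover its image by the interiors of finitely many compact coordinate balls $B_j\subset\Delta_1$, and put $K=\bigsqcup(B_j\cap\Delta_1^C)$. The iterated multiplication maps of $\Delta$ are submersions, and $\Delta_0^C$ is invariant. So near any arrow of $\Delta(U,U)$, each arrow $h$ is the value of a word in $K$ that depends continuously on $h$.

Take $K'$ and $L$ as in (R); under the other hypothesis take $K'=K$. By Lemma~\ref{ODELemma} there is a family $F_0\colon K'\times(-\epsilon,\epsilon)\to\Gamma_1$ with initial value $a\mapsto\phi(\bar a)$. Extend it to words by multiplication in $\Gamma$.

The two sides of the relations in $L$ give two families, parametrized by the compact Hausdorff space $L$, with the same initial value. By Lemma~\ref{ODELemma} they agree after $\epsilon$ is reduced. Then for a word $w$ in $K$, the curve $F_0(w,-)$ depends only on the value of $w$. If integral curves of $X_1$ are unique, this is true at once. So $F_0$ induces a multiplicative map $F$ on $\Delta(U,U)\times(-\epsilon,\epsilon)$. It is continuous by the first paragraph.
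\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExistenceTheorem}]
Let $\gamma,\delta\colon I\to\X$ be integral curves. If either meets the complement of $C$, then $\cH(\gamma,\delta)$ is constant by Lemma~\ref{StationaryLemma}. Otherwise, near any time $t_0$ they are isomorphic to strict curves $\alpha,\beta$ in $\Gamma_0^C$. Choose a relatively compact open $U\subset\Gamma_0^C$ containing $\alpha(t_0)$ and $\beta(t_0)$. Lemma~\ref{WordLemma}, with $\phi$ the identity, provides the family needed in Lemma~\ref{TestLemma}. So $X$ is unbranched. Now apply Theorems~\ref{LocalFlowTheorem} and~\ref{FlowTheorem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SharpTheorem}: the conditions are sufficient]
After refining the atlas of $\Y$, we may represent the morphism by a morphism of Lie groupoids $\phi\colon\Delta\to\Gamma$. By Proposition~\ref{MoritaProp}, $\Delta$ still satisfies the hypothesis. Exhaust $\Delta_0$ by relatively compact open sets $U_1\subset U_2\subset\cdots$. Choose them so that $U_{n+1}$ contains the endpoints of an alphabet $K_n$ given by (G) for $\cl(U_n)$. Let $F_n$ be the family of Lemma~\ref{WordLemma} for $U_n$. It is smooth by Lemma~\ref{ODELemma}.

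By the same lemma, $F_{n+1}$ and $F_{n+2}$ agree on $K_n$ for $|t|<\epsilon_n$, where we may take the $\epsilon_n>0$ decreasing. Both are multiplicative, so they agree on $\Delta(U_n,U_n)\times(-\epsilon_n,\epsilon_n)$. Their restrictions to these sets therefore patch together. The union of these sets is the full subgroupoid of $\Delta\times\R$ on the open set $\bigcup U_n\times(-\epsilon_n,\epsilon_n)$. We obtain a groupoid morphism from it to $\Gamma$ that extends $\phi$ and intertwines $\partial/\partial t$ with $X$. This induces the required integral morphism.
\end{proof}

For the converse we build a family of stacks over $\R$. Its fibre at $0$ is $\Y$, and every other fibre uses only a relatively compact part of the generators and relations of $\Y$.

\begin{proof}[Proof of Theorem~\ref{SharpTheorem}: the conditions are necessary]
Represent $\Y$ by a groupoid $\Delta$ whose units have a Hausdorff open neighbourhood in $\Delta_1$. To arrange this, replace the object space by the disjoint union of a countable open cover, each member of which has its units inside one chart.

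Take the disjoint union of this neighbourhood and of countably many charts covering $\Delta_1$. Add a second copy, mapped to $\Delta_1$ through inversion. The result is a Hausdorff manifold $S$ with a surjective local diffeomorphism $a\mapsto\bar a$ to $\Delta_1$. It has a smooth map $e\colon\Delta_0\to S$ over the units, and an involution $a\mapsto a^*$ over inversion. The set
\[R=\{(a,b,c)\in S^3:\bar a\bar b=\bar c\}\]
is also a Hausdorff manifold.

Choose increasing exhaustions by relatively compact open sets $U_n\subset\Delta_0$, $S_n\subset S$ and $R_n\subset R$, in that order, as follows. The set $S_n$ is stable under $*$, contains $e(U_n)$, and has its endpoints in $U_n$. The set $R_n$ lies in $S_n^3$ and contains the triples
\begin{equation}\label{Triples}
(a,e(\src\bar a),a),\qquad(e(\tgt\bar a),a,a),\qquad(a,a^*,e(\tgt\bar a))\qquad(a\in S_n).
\end{equation}
Let $\Omega^n$ be the set of words in $S_n$ modulo the substitutions $ab\leftrightarrow c$ for $(a,b,c)\in R_n$. By \eqref{Triples} it is a groupoid over $U_n$.

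Put
\[\mathcal U=\bigcup_nU_n\times(-\tfrac1n,\tfrac1n),\qquad\mathcal S=\bigcup_nS_n\times(-\tfrac1n,\tfrac1n),\qquad\mathcal R=\bigcup_nR_n\times(-\tfrac1n,\tfrac1n).\]
Let $\Omega$ be the groupoid over $\mathcal U$ of words in $\mathcal S$ modulo $\mathcal R$. Taking values gives a morphism $p\colon\Omega\to\Delta\times\R$. The fibre of $\Omega$ over $0$ is $\Delta$, and the fibre over any $\tau$ with $0<|\tau|<1$ is one of the $\Omega^n$. By Lemma~\ref{SmoothLemma}, $\Omega$ is a Lie groupoid, $p$ is a local diffeomorphism, and the map from words to arrows is a submersion. So the vector field $\partial/\partial\tau$ on $\Delta\times\R$ lifts to a vector field $X$ on $\Omega$.

Suppose that the inclusion $\Y\to\B\Omega$ of the fibre over $0$ can be integrated along $X$, to $\Phi\colon\D\to\B\Omega$. Then $\B p\circ\Phi$ and the inclusion $\D\to\Y\times\R$ are integral morphisms of $\partial/\partial\tau$ with isomorphic initial values. This vector field has a flow, so they are isomorphic by Theorem~\ref{LocalFlowTheorem}.

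Let $Z\subset\Delta_0$ be compact. Choose a neighbourhood $V$ of $Z$ and $\tau\in(0,1)$ with $V\times\{\tau\}$ in $\D$. Over $V$, the morphism $\Phi(-,\tau)$ is then a section, up to isomorphism, of $\B\Omega^n\to\Y$ for some $n$. Written out in local lifts, this gives finitely many open sets $V_i$ covering $Z$, and smooth maps
\[\eta_i\colon V_i\to\Delta_1,\qquad\sigma_{ij}\colon\Delta(V_j,V_i)\to\Omega^n_1,\]
with $\src\eta_i(x)=x$ and
\begin{equation}\label{SectionEquation}
\sigma_{ij}(g)\sigma_{jk}(h)=\sigma_{ik}(gh),\qquad p\sigma_{ij}(g)=\eta_i(\tgt g)\,g\,\eta_j(\src g)^{-1}.
\end{equation}
Choose compact sets $Z_i\subset V_i$ covering $Z$. Let $K_0$ be the disjoint union of $\cl(S_n)$ and of two copies of each $Z_i$, mapped to $\Delta_1$ by $\eta_i$ and $\eta_i^{-1}$. By \eqref{SectionEquation}, every arrow in $\Delta(Z,Z)$ is the value of a word in $K_0$. This proves (G).

For (R), let $K$ be an alphabet, take for $Z$ its set of endpoints, and put $K'=K\sqcup K_0$. For each $i,j$, consider the compact set of $a\in K$ with $\tgt\bar a\in Z_i$ and $\src\bar a\in Z_j$. Cover it by finitely many compact pieces, on each of which $\sigma_{ij}(\bar a)$ is represented by a word $w(a)$ in $S_n$ depending continuously on $a$. Let $L$ consist of the relations $ab\leftrightarrow c$ for $(a,b,c)\in\cl(R_n)$, together with
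\[\eta_i\,a\leftrightarrow w(a)\,\eta_j,\qquad\eta_i^{-1}\eta_i\,a\leftrightarrow a\]
for $a$ in each piece. Here $\eta_i$ and $\eta_j$ stand for the letters at the appropriate endpoints of $a$. This set $L$ is compact.

Let $v$ be a word in $K$ whose value $g$ goes from $Z_j$ to $Z_i$. Choose an index for each intermediate object, and move $\eta_i$ through $v$ from left to right. This shows that $v$ is $L$-equivalent to $\eta_i^{-1}w\,\eta_j$, where $w$ is a word in $S_n$ representing $\sigma_{ij}(g)$. Any two such words $w$ are equivalent under $R_n$. So all words in $K$ with value $g$ are $L$-equivalent, which proves (R) and part 1.

For part 2, replace $\Omega$ by its image in $\Delta\times\R$. This is an open subgroupoid, so it is Hausdorff. The same argument gives \eqref{SectionEquation}, and hence (G).
\end{proof}

\section{Weak Actions}\label{ActionSection}

Flows satisfy a coherent group law, and this law determines the vector field. In the formulas below, $x$ is an object of $\X$ over a test manifold and $r,s,t$ are functions on that manifold. Dots denote derivatives in the last time variable.

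\begin{definition}
A \emph{weak action} of $\R$ on $\X$ is a morphism $\Phi(x,t)=x\cdot t$ with $2$-morphisms $e_x\colon x\cdot0\to x$ and $m_{x,r,t}\colon(x\cdot r)\cdot t\to x\cdot(r+t)$ such that
\begin{gather}
m_{x,r,0}=e_{x\cdot r},\qquad m_{x,0,t}=e_x\cdot t,\label{UnitAxioms}\\
m_{x,r+s,t}\circ(m_{x,r,s}\cdot t)=m_{x,r,s+t}\circ m_{x\cdot r,s,t}.\label{AssocAxiom}
\end{gather}
A \emph{morphism} to a second action $\Phi'(x,t)=x\star t$ is a $2$-morphism $\Lambda\colon\Phi\Rightarrow\Phi'$ with $e'_x\circ\Lambda_{x,0}=e_x$ and
\begin{equation}\label{MorphismAxiom}
\Lambda_{x,r+t}\circ m_{x,r,t}=m'_{x,r,t}\circ\Lambda_{x\star r,t}\circ(\Lambda_{x,r}\cdot t).
\end{equation}
The \emph{generator} of an action is the vector field $X(x)=\dot\Phi(x,0)$, with $a_X=e$. The generator of a morphism is $\lambda_x=\dot\Lambda_{x,0}$.
\end{definition}

\begin{theorem}\label{ActionTheorem}
For every differentiable stack $\X$, taking generators is an equivalence from the groupoid of weak actions of $\R$ on $\X$ to the full subgroupoid of $\Vect(\X)$ on the vector fields that have a flow.
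\end{theorem}

\begin{corollary}
Every flow is representable. If $\bar\X$ is compact and the diagonal is compactly presented, or is separated and compactly generated, then $\Vect(\X)$ is equivalent to the groupoid of weak actions of $\R$.
\end{corollary}
\begin{proof}
The proof below makes any flow $\Phi$ into a weak action. So $(x,t)\mapsto(x\cdot t,t)$ is an equivalence, with quasi-inverse $(x,t)\mapsto(x\cdot(-t),t)$. Thus $\Phi$ is an equivalence followed by the representable projection $\X\times\R\to\X$. The second claim follows from Theorem~\ref{ExistenceTheorem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ActionTheorem}]
Given an action with generator $X$, put
\[t_\Phi(x,r)=\dot m_{x,r,0}\colon X(x\cdot r)\to\dot\Phi(x,r).\]
The first identity in \eqref{UnitAxioms} says that $t_\Phi$ projects to the identity. So $\Phi$ is a flow of $X$. Differentiating the second identity and \eqref{AssocAxiom} at $t=0$ gives
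\[t_\Phi(x,0)=X(e_x),\qquad t_\Phi(x,r+s)\circ X(m_{x,r,s})=\dot m_{x,r,s}\circ t_\Phi(x\cdot r,s).\]
The latter says that $m$ is an integral $2$-morphism in its last variable.

We show that the functor is fully faithful. Let $\lambda\colon X\Rightarrow X'$ be an equivalence between the generators of two actions, and use it to regard $\Phi'$ as a flow of $X$. A $2$-morphism $\Lambda\colon\Phi\Rightarrow\Phi'$ is then integral if and only if
\begin{equation}\label{LambdaEquation}
\dot\Lambda_{x,r}\circ t_\Phi(x,r)=t_{\Phi'}(x,r)\circ\lambda_{x\star r}\circ X(\Lambda_{x,r}).
\end{equation}
For a morphism of actions with generator $\lambda$, this is the derivative of \eqref{MorphismAxiom} at $t=0$. So such a morphism must be the unique $2$-morphism $\Lambda$ of Theorem~\ref{FlowTheorem}, part 1.

Conversely, take that $\Lambda$. At $r=0$, equation \eqref{LambdaEquation} and naturality of $\lambda$ give
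\[\dot\Lambda_{x,0}\circ X(e_x)=\lambda_x\circ X(e'_x\circ\Lambda_{x,0})=\lambda_x\circ X(e_x),\]
so $\dot\Lambda_{x,0}=\lambda_x$. Both sides of \eqref{MorphismAxiom} are integral in $t$. At $t=0$ both equal $\Lambda_{x,r}\circ e_{x\cdot r}$, by naturality of $e$. So they are equal by Theorem~\ref{LocalFlowTheorem}.

Finally, let $(\Phi,t_\Phi,e)$ be a flow of $X$. Both $(x\cdot r)\cdot t$ and $x\cdot(r+t)$ are integral in $t$. Let $m$ be the unique integral $2$-morphism between them with $m_{x,r,0}=e_{x\cdot r}$. In each of the two remaining axioms, both sides are integral in $t$ and agree at $t=0$ by naturality of $e$. So the axioms hold. The $2$-morphism $t_\Phi(x,0)\circ X(e_x)^{-1}$ is an equivalence from $X$ to the generator of this action.
\end{proof}

\section{Examples}\label{ExampleSection}

\subsection{Compact stacks without flows.}

Fix $z\in S^1$. Both examples are \'etale bundles of finite groups over the circle, with the vector field induced by rotation. In each case the vector field is branched, so it has no local flow.

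\begin{example}\label{ExampleOne}
Remove the nontrivial arrow over $z$ from $S^1\times\Z/2$. The arrow space is Hausdorff and the orbit space is the circle. A nontrivial arrow cannot be continued across $z$. So (G) cannot be dropped from Theorem~\ref{ExistenceTheorem}.
\end{example}

\begin{example}\label{ExampleTwo}
In $S^1\times\Z/2$, identify the two arrows over each point other than $z$. The alphabet $S^1\times\Z/2$ shows that (G) holds. An identity arrow can be continued across $z$ in two ways. So (R) cannot be dropped when the diagonal is not separated.
\end{example}

\subsection{Global quotients.}

\begin{proposition}\label{QuotientProp}
If a Lie group $G$ acts on a compact manifold $M$, then every vector field on $[M/G]$ has a flow.
\end{proposition}
\begin{proof}
By Lemma~\ref{GroupLemma}, $X_1$ is complete on the Hausdorff manifold $M\times G$. So $X$ is unbranched, and part 3 of Theorem~\ref{FlowTheorem} applies.
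\end{proof}

The group need not be compact, as it is in \cite[\S5]{H}. It need not even be compactly generated, so the hypotheses of Theorem~\ref{ExistenceTheorem} are not necessary on an individual stack.

\subsection{\'Etale stacks and foliations.}

\begin{proposition}
Every vector field on the stack of a compactly generated pseudogroup has a flow.
\end{proposition}
\begin{proof}
The orbit space is compact and (G) holds, but the groupoid of germs need not be Hausdorff. We check that integral curves $g(t)$ of $X_1$ are nevertheless unique. Near any given time, $g(t)$ is the germ at $\src g(t)$ of one local diffeomorphism. This diffeomorphism preserves $X_0$, so it commutes locally with the flow $\varphi$ of $X_0$. Hence the germ $\varphi_{-t}\circ g(t)\circ\varphi_t$ is locally constant in $t$, and equals $g(0)$. Now apply case (b) of Theorem~\ref{ExistenceTheorem}.
\end{proof}

This special case lies in the setting of \cite{Hae}, and we make no claim of priority for it. The next result supplies compactly presented diagonals that need not be separated, such as those of monodromy groupoids of foliations on compact manifolds. Its proof is the usual monodromy argument.

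\begin{proposition}
Let $\Gamma_0$ be compact. If the source fibres of $\Gamma$ are connected, then (G) holds. If they are also simply connected, then (R) holds.
\end{proposition}
\begin{proof}
An exponential map of the Lie algebroid embeds small closed disc bundles in $\Gamma_1$. This gives compact Hausdorff neighbourhoods $B\subset B'$ of the units, with $BB\subset B'$ and with the source fibres of $B$ path connected. Subdividing a path in a source fibre from a unit to $g$ writes $g$ as a word in the interior of $B$. This proves (G).

Let $L_0$ relate each two-letter word in $B$ to its product in $B'$. For sufficiently fine subdivisions, the $L_0$-class of the word just constructed is unchanged by refinement. Cutting a homotopy into small squares shows that it is also homotopy invariant. If the fibres are simply connected, it is therefore a class $w(g)$ depending only on $g$. Concatenating paths gives $w(g)w(h)=w(gh)$. Using a path inside $B$ shows that $w(b)$ is the class of $b$ for $b\in B$. So words in $B$ with equal values are $L_0$-equivalent.

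Any alphabet $K$ is covered by finitely many compact pieces, on each of which $\bar a$ is the value of a word in $B$ depending continuously on $a$. Adding these relations to $L_0$ proves (R).
\end{proof}

\appendix

\section{Morita Invariance}

For compact generation of compact stacks, the following result is due to Raimbaud \cite{R}.

\begin{proposition}\label{MoritaProp}
Conditions (G) and (R) over a closed set $C\subset\bar\X$ do not depend on the groupoid representing $\X$.
\end{proposition}
\begin{proof}
Any two atlases are dominated by a third. So let $\Delta$ be the pullback of $\Gamma$ along a surjective submersion $\Delta_0\to\Gamma_0$. All objects and arrows below lie over $C$.

Every compact set of objects of $\Gamma$ is contained in the image of a compact set of objects of $\Delta$. Let $K$ be an alphabet in $\Gamma$, and let $Y\subset\Delta_0^C$ be a compact set whose image contains the endpoints of $K$. Then
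\[K_Y=Y\times_{\Gamma_0}K\times_{\Gamma_0}Y\]
is an alphabet in $\Delta$. Every word in $K$ lifts to $K_Y$, with any prescribed lifts in $Y$ of its two ends. In the other direction, an alphabet in $\Delta$ is an alphabet in $\Gamma$ by projection. These two operations show that (G) holds for $\Gamma$ if and only if it holds for $\Delta$.

Suppose that $\Gamma$ satisfies (R), and let $K$ be an alphabet in $\Delta$. Regard it as an alphabet in $\Gamma$ to obtain $K'$ and $L$. Choose $Y$ for $K'$ so that it also contains the endpoints of $K$. Then $K$ embeds in $K'_Y$. Take all relations in $K'_Y$ that project either to a member of $L$, or to a pair of equal two-letter words. This is a compact set. Relations of the first kind lift every substitution from $L$. Relations of the second kind connect any two lifts of a word that have the same ends. So $\Delta$ satisfies (R).

Suppose that $\Delta$ satisfies (R), and let $K$ be an alphabet in $\Gamma$. Apply (R) to some $K_Y$ to obtain $K'$ and $L$. In $\Gamma$, use the alphabet $K\sqcup K'$, the relations $L$, and the relations between each letter of $K_Y$ and its image in $K$. Two words in $K$ with the same value are equivalent to lifts with the same ends. These lifts have the same value in $\Delta$, so they are $L$-equivalent.
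\end{proof}

\section{Groupoids by Generators and Relations}

We use the notation of the proof of Theorem~\ref{SharpTheorem}. The construction of $\Omega$ is similar to the associative completion of a local Lie groupoid \cite{FM}. Here smoothness comes from the map to $\Delta\times\R$.

\begin{lemma}\label{SmoothLemma}
$\Omega$ has the structure of a Lie groupoid for which $p\colon\Omega\to\Delta\times\R$ is a local diffeomorphism and the map from words in $\mathcal S$ to $\Omega_1$ is a submersion.
\end{lemma}
\begin{proof}
We suppress the coordinate in $\R$, which is the same for all letters of a word. Words form a manifold $W$, with components of various dimensions, and the value map $W\to\Delta_1\times\R$ is a submersion. We claim that the equivalence relation $\sim$ is open in the space of pairs of words with equal values.

First, every word $w=a_1\cdots a_k$ has a neighbourhood in which words with equal values are equivalent. Let $w'=a'_1\cdots a'_k$ and $w''=a''_1\cdots a''_k$ be close to $w$ and have the same value. Put
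\[g_i=(\bar a'_1\cdots\bar a'_i)^{-1}\,\bar a''_1\cdots\bar a''_i,\]
and let $g_0$ be the unit at the common target. Then $g_k$ is a unit, $\bar a'_ig_i=g_{i-1}\bar a''_i$, and $g_i$ is close to the unit at the corresponding object $x_i$ of $w$.

Lift $g_i$ to a letter $u_i$ near $e(x_i)$, and lift $\bar a'_ig_i$ to a letter $c_i$ near $a_i$. The triples $(a'_i,u_i,c_i)$ and $(u_{i-1},a''_i,c_i)$ are close to triples of the form \eqref{Triples}, so they lie in the open set $\mathcal R$. Hence $a'_iu_i\sim u_{i-1}a''_i$. The letters $u_0$ and $u_k$ are values of $e$, so
\[w'\sim w'u_k\sim u_0w''\sim w''.\]

Second, let $w\sim w'$ and let $O'$ be a neighbourhood of $w'$. Then every word near $w$ is equivalent to a word in $O'$. It is enough to check this for one substitution. There it holds because the maps $(a,b,c)\mapsto(a,b)$ and $(a,b,c)\mapsto c$, from $\mathcal R$ to two-letter words and to letters, are submersions. Taking $O'$ as in the first step proves the claim.

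Now let $g\mapsto w(g)$ range over the local sections of the value map. By the claim, any two of them are equivalent on an open set. So the maps $g\mapsto[w(g)]$ are charts on $\Omega_1$, and in these charts $p$ is the identity. By the first step, the quotient map $W\to\Omega_1$ is locally the value map followed by a chart. It is therefore a surjective submersion, and $\Omega_1$ is second countable. Source and target are submersions because $p$ is a local diffeomorphism. Multiplication, inversion and the unit map are smooth because they are induced by concatenation, by reversal together with $*$, and by $e$.
\end{proof}

\end{document}
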